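\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\bracket}[2]{\langle #1|#2\rangle}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\cl}{\mathfrak c}
\newcommand{\hf}{\tfrac12}
\begin{document}

\title{Convergent spectral decompositions for the geodesic flow on hyperbolic surfaces with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The evolution operator of the geodesic flow on an arbitrary non-compact hyperbolic surface of finite area is decomposed into a convergent series of decaying modes, although the Laplacian has continuous spectrum. For compactly supported test functions with finitely many angular harmonics the series is exact after an explicit time, which is optimal. It is exact after a later time for test functions analytic in the angle, and asymptotic to every exponential order for smooth ones. No arithmetic assumption is made. Applications to the wave equation and to the modular surface are given.
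\end{abstract}

\section{Introduction}

A chaotic flow can be studied through its orbits or through the observables which it transports. In the second description the basic object is the evolution operator $U_tf(x)=f(x(t))$, and relaxation is governed by the Ruelle--Pollicott resonances $\lambda$ \cite{Pollicott,Ruelle}. Besides locating the resonances, one would like to know that they account for the whole evolution. Up to Jordan blocks, this means that
\begin{equation}\label{goal}
U_t=\sum_\lambda e^{\lambda t}\ket{\lambda}\bra{\tilde\lambda}
\end{equation}
holds as a convergent series between suitable test functions.

Roberts and Muzykantskii \cite{RM} constructed such a series for compact hyperbolic surfaces, for $t>0$ and test functions with finitely many harmonics in the direction of motion. The compact case is now well understood. Flaminio and Forni \cite{FF} classified the horocycle-invariant eigenfunctionals, including those of the discrete series and the Jordan blocks at the eigenvalue $\frac14$. The correspondence with the Laplace spectrum was developed in \cite{DFG,GHW}, and Faure \cite{Faure} has built Hilbert spaces on which the generator is normal apart from those blocks. Convergence on the analytic vectors of a single representation is treated in \cite{Exp}. What makes a compact surface tractable is that $L_2$ is a discrete sum of irreducible representations, each with its own ladders of resonances.

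A cusp removes this simplification. The rate of mixing is still known \cite{Ratner}, and Guedes Bonthonneau and Weich \cite{BW} proved that the resolvent of the flow continues meromorphically to the whole plane. To our knowledge, however, neither a convergent nor a complete asymptotic form of (\ref{goal}) has been obtained for any surface with a cusp. The continuous spectrum has to be traded for the scattering poles, and for a general surface nothing is known to keep these away from each other or from the critical line. For the related problem of expanding waves, Christiansen and Zworski \cite{CZ} succeeded on the modular surface, where the scattering matrix is a ratio of zeta functions.

In this paper we prove (\ref{goal}) for every non-compact hyperbolic surface of finite area, with the scattering poles summed in windows of fixed, arbitrarily small length. For test functions with finitely many harmonics, supported below the heights $Y_1$ and $Y_2$ in the cusps, the series is exact for
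\[
t>T=\log(Y_1Y_2)+\beta ,
\]
where $\beta$ is the exponential growth rate of the inverse scattering matrix. In contrast with the compact case, it can diverge at earlier times.

Moving a contour of Eisenstein series across the scattering poles is a classical device (see e.g.\ \cite{Sarnak}), and so is the use of Hardy spaces in this setting \cite{LP}. The step which makes the resulting series converge is a polynomial bound for the inverse scattering matrix on a horizontal segment in every window. For $1/\zeta$ such segments are found by counting zeros \cite[Theorem 9.7]{Titchmarsh}. A general surface can have too many zeros for this. We use instead Selberg's estimate for their total distance from the critical line \cite{Selberg}, combined with a maximal inequality in the spirit of Hall's lemma \cite{Duren}.

Section \ref{general} fixes the meaning of (\ref{goal}) and section \ref{surfaces} describes the surfaces. The decomposition is constructed in section \ref{decomp} and stated as equation (\ref{main}). Section \ref{properties} treats smooth test functions, the optimality of $T$, waves and the modular surface. The estimates are proved in the appendices.

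\section{Resonance decompositions for mixing flows}\label{general}

\subsection{Correlation functions and resonances}

Let a flow preserve a finite measure on $M$, and write $\bracket hf=\int_M\bar hf$ and $\|f\|^2=\bracket ff$. For $f,h\in C_c^\infty(M)$ put
\[
C(t)=\bra hU_t\ket f,\qquad \hat C(z)=\int_0^\infty e^{-zt}C(t)\,dt\quad(\operatorname{Re}z>0).
\]
The resonances are the poles of the continuation of $\hat C$, as $f$ and $h$ vary. The contribution of a resonance $\lambda$ to (\ref{goal}) is
\begin{equation}\label{res}
\Res_{z=\lambda}e^{zt}\hat C(z),
\end{equation}
which is $e^{\lambda t}$ times a polynomial in $t$.

\subsection{Exact and asymptotic decompositions}

We call a decomposition \emph{exact} at time $t$ if its sum is $C(t)$. We call it \emph{asymptotic} if, for every large $N$, the terms down to a finite depth reproduce $C(t)$ with an error $O(e^{-Nt})$. Infinitely many resonances lie above any given depth, so both properties involve a question of convergence.

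Two nearby poles can have large residues which almost cancel. We therefore add certain terms in finite \emph{clusters} before summing, as is usual for non-self-adjoint operators. The clusters will not depend on $f$, $h$ or $t$.

\section{Hyperbolic surfaces with cusps}\label{surfaces}

An element of $G=PSL(2,\mathbb R)$ can be written uniquely as $g=n_xa_{\log y}k_\theta$, where
\[
n_x=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\quad
k_\theta=\begin{pmatrix}\cos\frac\theta2&\sin\frac\theta2\\-\sin\frac\theta2&\cos\frac\theta2\end{pmatrix}
\]
and $\theta\in\mathbb R/2\pi\mathbb Z$. The Haar measure is $dg=y^{-2}dx\,dy\,d\theta/2\pi$. Let $\Gamma\subset G$ be a discrete subgroup of finite covolume with $\kappa\ge1$ cusps; elliptic elements are allowed. The unit tangent bundle of the surface is $M=\Gamma\backslash G$, and the geodesic flow acts by $U_tf(g)=f(ga_t)$.

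Let $\Gamma_j$ be the stabilizer of the $j$th cusp, and choose $g_j\in G$ with $g_j^{-1}\Gamma_jg_j=\{n_x:x\in\mathbb Z\}$. The \emph{height} of $g$ is the maximum of $y(g_j^{-1}\gamma g)$ over all $j$ and all $\gamma\in\Gamma$. The set $M_Y$ of points of height at most $Y$ is compact. By Shimizu's lemma the regions $y>1$ of the cusps are embedded and disjoint, and there the height equals $y$. From now on $f$ and $h$ are smooth and supported in $M_{Y_1}$ and $M_{Y_2}$ respectively, with $Y_1,Y_2\ge1$.

A function has \emph{weight} $m$ if $f(gk_\theta)=e^{im\theta}f(g)$. We write $f=\sum_mf_m$ for the expansion in weights; each $f_m$ is supported in $M_{Y_1}$. The Casimir operator $\Omega$ preserves weights, and is normalized to equal the positive Laplacian $\Delta$ in weight zero.

Constants $C$ may depend on $\Gamma,Y_1,Y_2$ and on the window length $\ell$ introduced below. Any other dependence is shown by a subscript.

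\section{Decomposition of the evolution operator}\label{decomp}

We first take $f$ of weight $m$ and $h$ of weight $n$, and sum over weights at the end. We write $s=\sigma+iv$ and $(s)_k=s(s+1)\cdots(s+k-1)$.

\subsection{Irreducible representations}

The functions $e^s_m(g)=y^se^{im\theta}$, $m\in\mathbb Z$, span a representation $I(s)$ on which $\Omega=s(1-s)$. The generator of $U_t$ is $\hf(\eta_++\eta_-)$, where $\eta_\pm e^s_m=(s\pm m)e^s_{m\pm1}$. Hence $e^s_m\mapsto\gamma_m(s)e^{1-s}_m$ intertwines $I(s)$ with $I(1-s)$, where
\[
\gamma_m(s)=\frac{(1-s)_{|m|}}{(s)_{|m|}}=\frac1{\gamma_m(1-s)} .
\]
The non-trivial irreducible unitary representations are \cite{Bargmann}:
\begin{itemize}
\item the principal series, $\sigma=\hf$, with $\|e^s_m\|=1$;
\item the complementary series, $\hf<s<1$, with $\|e^s_m\|^2=\gamma_m(s)$;
\item the discrete series, $s=l\in\{1,2,\dots\}$, spanned by the $e^l_m$ with $m\ge l$ or with $m\le-l$, where $\|e^l_m\|^{-2}=\nu_m=\binom{|m|+l-1}{2l-1}$.
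\end{itemize}

\subsection{Decomposition of $L_2(M)$}\label{L2}

Let $E_m(s)$ be the column of the $\kappa$ Eisenstein series
\[
E_{j,m}(g,s)=\sum_{\gamma\in\Gamma_j\backslash\Gamma}e^s_m(g_j^{-1}\gamma g),\qquad\sigma>1 .
\]
The constant term of $E_{j,0}$ in the $i$th cusp is $\delta_{ij}y^s+\Phi_{ij}(s)y^{1-s}$, which defines the scattering matrix $\Phi$. We use the following standard facts \cite{Iwaniec,Borel}.
\begin{enumerate}
\item[(i)] $E_0$ and $\Phi$ continue meromorphically, with $E_0(s)=\Phi(s)E_0(1-s)$ and $\Phi(s)\Phi(1-s)=1$. The matrix $\Phi$ is symmetric, real for real $s$ and unitary for $\sigma=\hf$. The only singularities in $\sigma\ge\hf$ are simple poles at finitely many points $s_1,\dots,s_r\in(\hf,1]$, and each $s_i(1-s_i)$ is an eigenvalue of $\Delta$.
\item[(ii)] For $\sigma>1$ there is an absolutely convergent expansion
\[
\Phi_{ij}(s)=\sqrt\pi\,\frac{\Gamma(s-\hf)}{\Gamma(s)}\sum_cN_{ij}(c)\,c^{-2s},
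\]
where the $N_{ij}(c)$ are non-negative integers and $c$ runs through a sequence in $[1,\infty)$ tending to infinity.
\item[(iii)] On the part $|v|\ge1$ of any strip $\hf<\sigma\le\sigma'$, both $\|\Phi(s)\|$ and $(\sigma-\hf)^{1/2}\|E_0(s)\|_{L_2(M_Y)}$ are bounded, for each $Y$. This follows from the Maass--Selberg relation.
\item[(iv)] $L_2(M)$ is the sum of a discrete and a continuous part. The discrete part consists of the constants, one principal or complementary series for each eigenfunction of $\Delta$ in a basis for the eigenvalues $s(1-s)>0$, and discrete series with finite multiplicities. The eigenvalues have finite multiplicity and no finite accumulation point. The continuous part of $f$ is
\[
\frac1{4\pi}\sum_j\int_{\mathbb R}\bracket{E_{j,m}(\hf+iv)}{f}\,E_{j,m}(\hf+iv)\,dv ,
\]
and the corresponding Parseval identity holds.
\end{enumerate}
Since $(s)_{|m|}E_m=\eta_\pm^{|m|}E_0$, with the sign of $m$, the series $E_m$ has no new poles in $\sigma\ge\hf$, and
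\begin{equation}\label{fe}
E_m(s)=\gamma_m(s)\Phi(s)E_m(1-s).
\end{equation}

By (ii), $\det\Phi$ is a gamma factor times a Dirichlet series $d(s)$, which is not identically zero by (i). Put $\sigma_N=N+\frac14$. Fix an integer $N_0\ge2$ such that $|d(s)|$ is at least half the modulus of its leading term for $\sigma\ge\sigma_*:=\sigma_{N_0}$. By Cramer's rule, each entry of $\Phi^{-1}$ which does not vanish identically satisfies
\begin{equation}\label{entry}
(\Phi^{-1})_{ij}(s)=\frac{\Gamma(s)}{\Gamma(s-\hf)}\,A_{ij}e^{\beta_{ij}s}(1+o(1)),\qquad\sigma\to\infty,
\end{equation}
with real $\beta_{ij}$ and real $A_{ij}\ne0$. Define
\begin{equation}\label{T}
\beta=\max\beta_{ij},\qquad T=\log(Y_1Y_2)+\beta .
\end{equation}
Cramer's rule also gives
\begin{equation}\label{far}
\|\Phi(s)^{-1}\|\le C|s|^{1/2}e^{\beta\sigma},\qquad\sigma\ge\sigma_* .
\end{equation}
The Dirichlet series in (ii) are bounded for $\sigma\ge2$, so $\beta\ge0$ and $T\ge0$.

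\subsection{Spectral decompositions for the irreducible representations}\label{irr}

Define $B^s_{mn}(t)$ by $U_te^s_m=\sum_nB^s_{mn}(t)e^s_n$. Let $p_k(m,s)$ be the Taylor coefficients at $x=0$ of
\[
u^s_m(x)=(1+x^2)^{-s}\Big(\frac{1+ix}{1-ix}\Big)^m,
\]
and put
\begin{gather*}
w_k(s)=(-1)^m\frac{k!}{(2s)_k}\,p_k(m,s)\,p_k(n,s),\qquad W^s(t)=\sum_{k\ge0}w_k(s)e^{-(s+k)t},\\
c(s)=\frac{\Gamma(\hf-s)}{\sqrt\pi\,\Gamma(1-s)}=\frac{\Gamma(s)\tan\pi s}{\sqrt\pi\,\Gamma(s+\hf)} .
\end{gather*}
For $t>0$ we have (appendix \ref{coeffs})
\begin{align}
B^s_{mn}(t)&=\frac{c(s)}{\gamma_n(s)}W^s(t)+\gamma_m(s)c(1-s)W^{1-s}(t)&&(0<\sigma<1,\ s\ne\hf),\label{B}\\
B^l_{mn}(t)&=(-1)^l4^l\nu_nW^l(t)&&(\text{discrete series}).\label{Bl}
\end{align}
At $s=\hf$ the poles of $c(s)$ and $c(1-s)$ cancel for each $k$ separately. They leave $e^{-(k+1/2)t}$ times a linear function of $t$.

These expansions are classical, and (\ref{B}) is the kind used in \cite{RM}. We need bounds on them which are uniform in the whole half-plane $\sigma\ge\hf$. For $x\ge0$ write
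\[
[m]_x=\prod_{i=1}^{|m|}\Big(1+\frac xi\Big),\qquad L_x=[m]_x[n]_x,\qquad L=L_1=(1+|m|)(1+|n|).
\]
Appendix \ref{coeffs} shows that
\begin{align}
|w_k(s)|&\le L_k^2&&(\sigma\ge\hf),\label{w1}\\
|w_k(s)|&\le(1+k/\sigma)L_k^2&&(\sigma>0,\ |s|\le1),\label{w2}\\
|\gamma_m(s)|^{-1}&\le[m]_{(2\sigma-1)/\epsilon}&&(\sigma\ge\hf,\ \operatorname{dist}(s,\mathbb Z)\ge\epsilon,\ 0<\epsilon\le\tfrac14).\label{gam}
\end{align}

An irreducible summand of $L_2(M)$, with normalized weight vectors $\ket m$, contributes
\begin{equation}\label{disc}
\bracket hn\bracket mf\,\frac{\|e^s_n\|}{\|e^s_m\|}\,B^s_{mn}(t)
\end{equation}
to $C(t)$. By (\ref{B}) and (\ref{Bl}) this is a sum of exponentials. We give the term containing $e^{-(s+k)t}$ the label $(s,k)$, and the term containing $e^{-(1-s+k)t}$ the label $(1-s,k)$. The constants contribute a single term, with label $(0,0)$.

\subsection{Deformation of the continuous spectrum}\label{cont}

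Introduce the $\mathbb C^\kappa$-valued functions
\[
F(s)=\int_MfE_{-m}(s)\,dg,\qquad H(s)=\int_M\bar hE_n(s)\,dg .
\]
By (iv) and $U_tE_m=\sum_nB^s_{mn}(t)E_n$, the continuous part of $C(t)$ is
\[
C_{\rm cont}(t)=\frac1{4\pi i}\int_{\sigma=1/2}B^s_{mn}(t)\,F(1-s)^{\top}H(s)\,ds .
\]
Set
\begin{equation}\label{D}
D(s)=F(1-s)^\top\Phi(s)H(1-s)=\frac{F(s)^\top\Phi(s)^{-1}H(s)}{\gamma_m(s)\gamma_n(s)} .
\end{equation}
By (\ref{fe}), the product $F(1-s)^\top H(s)$ equals both $\gamma_n(s)D(s)$ and $D(1-s)/\gamma_m(s)$. The two halves of (\ref{B}) therefore contribute equally, and
\begin{equation}\label{pv}
C_{\rm cont}(t)=\frac1{2\pi i}\,\mathrm{p.v.}\!\!\int_{\sigma=1/2}c(s)D(s)W^s(t)\,ds .
\end{equation}

We shall move this contour to the right. All poles of the integrand in $\sigma\ge\hf$ belong to the discrete set
\[
S=\{s:\ s(1-s)\text{ is an eigenvalue of }\Delta\}\cup\{s:\ \sigma>\hf,\ \det\Phi(s)=0\}\cup\{\hf,1,\tfrac32,\dots\}.
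\]
For $s\in S$ and $k\ge0$, let $K_{s,k}(t)$ be the sum of all terms of section \ref{irr} with label $(s,k)$ and, if $\sigma\ge\hf$, of
\begin{equation}\label{K}
-\epsilon_s\Res_{s'=s}\ c(s')D(s')w_k(s')e^{-(s'+k)t}.
\end{equation}
Here $\epsilon_{1/2}=\hf$, and $\epsilon_s=1$ otherwise. Thus $K_{s,k}(t)$ is $e^{-(s+k)t}$ times a polynomial in $t$.

The deformation rests on two estimates, proved in appendix \ref{bounds}. The first concerns $F$. Put
\[
b(s)=\prod_{i=1}^r\frac{s-s_i}{s-1+s_i},\qquad\tilde F(s)=b(s)Y_1^{1/2-s}F(s).
\]
Then on every vertical line, on every horizontal ray and at every point of the half-plane $\sigma\ge\hf$, respectively,
\begin{equation}\label{hardy}
\int_{\mathbb R}|\tilde F|^2dv\le4\pi\|f\|^2,\qquad
\int_{1/2}^\infty|\tilde F|^2d\sigma\le2\pi\|f\|^2,\qquad
(\sigma-\hf)|\tilde F(s)|^2\le\|f\|^2 .
\end{equation}
The same holds for $H$, with $h$ and $Y_2$.

The second concerns $\Phi^{-1}$. Fix $\ell\in(0,1]$. There are an exponent $q\ge\hf$ and ordinates $\omega_j\in[1+j\ell,\,1+(j+\hf)\ell]$, $j\ge0$, depending only on $\Gamma$ and $\ell$, such that
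\begin{equation}\label{rays}
\|\Phi(\sigma\pm i\omega_j)^{-1}\|\le C\omega_j^q,\qquad\hf\le\sigma\le\sigma_* .
\end{equation}

We can now define the clusters. The zeros of $\det\Phi$ with $\sigma>\hf$ and $\omega_j<v<\omega_{j+1}$ form one cluster, and their complex conjugates form another. Every other point of $S$ is a cluster by itself. We also fix an integer $p$ with $2p\ge q+2$, and put $\|f\|_*=\|f\|+\|\Omega^pf\|$.

\subsection{The spectral decomposition}

For general $f$ and $h$, define $K_{s,k}$ by summing over the pairs $(f_m,h_n)$. For a cluster $\cl$ put $K_{\cl,k}=\sum_{s\in\cl}K_{s,k}$. Combining (\ref{disc}) with (\ref{pv}) gives our main result, whose proof is completed in appendix \ref{conv}.

\begin{quote}\itshape
Let $\Gamma$ be any non-cocompact lattice in $PSL(2,\mathbb R)$, and let $f,h$ be smooth and supported in $M_{Y_1},M_{Y_2}$. Then
\begin{equation}\label{main}
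\bra hU_t\ket f=\sum_{\cl}\sum_{k\ge0}K_{\cl,k}(t),
\end{equation}
with absolute convergence of the double series, in both of the following cases:
\begin{enumerate}
\item[(a)] $f$ and $h$ contain finitely many weights, and $t>T$;
\item[(b)] $\sum_me^{\alpha|m|}(\|f_m\|_*+\|h_m\|)<\infty$ for some $\alpha>0$, and $t>T+\tau(\alpha)$, where $\tau(\alpha)=-16\log(1-e^{-\alpha/11})$.
\end{enumerate}
\end{quote}

The functions in (a) are the analogue of the test functions of \cite{RM}, and as $Y_1,Y_2$ vary they are dense in $L_2(M)$. Condition (b) expresses analyticity in the angle $\theta$ alone, so it is compatible with compact support. Note that $\tau(\alpha)\to0$ as $\alpha\to\infty$.

The new terms have the product form (\ref{goal}). Summed over the weights, the function in (\ref{K}) becomes
\[
c(s)\frac{k!}{(2s)_k}\,e^{-(s+k)t}\,\mathcal F_k(s)^\top\Phi(s)\mathcal H_k(s),
\]
where
\begin{align*}
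\mathcal F_k(s)&=\sum_m(-1)^mp_k(m,s)\int_MfE_{-m}(1-s)\,dg,\\
\mathcal H_k(s)&=\sum_np_k(n,s)\int_M\bar hE_n(1-s)\,dg .
\end{align*}
Here $\mathcal F_k(s)$ is the $k$th Taylor coefficient of the $I(s)$-component of $f$ in the model (\ref{line}) below. It is therefore an eigenfunctional of $U_t$ with eigenvalue $e^{-(s+k)t}$. The functional $\mathcal H_k(s)$ plays the same role for the reversed flow.

\section{Properties of the decomposition}\label{properties}

\subsection{Decay of correlations}

Without analyticity the decomposition remains asymptotic to all orders. Let $\mathcal C_N$ be the set of clusters lying in $\sigma<\sigma_N$. For all $f,h\in C_c^\infty(M)$, all integers $N\ge N_0$ and all $t\ge0$,
\begin{equation}\label{asym}
\Big|\bra hU_t\ket f-\sum_{k<N}\sum_{\cl\in\mathcal C_N}K_{\cl,k}(t)\Big|\le C_{N,f,h}\,e^{-Nt}.
\end{equation}
The sum converges absolutely, and the constant involves finitely many derivatives of $f$ and $h$ (appendix \ref{conv}).

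This identifies our terms with the resonance contributions (\ref{res}). The Laplace transform of the error in (\ref{asym}) is holomorphic for $\operatorname{Re}z>-N$. The transform of the sum is obtained by replacing $e^{-(s+k)t}$ with $(z+s+k)^{-1}$. For bounded $z$ this factor is bounded on all but finitely many of the clusters and their enclosing contours. The estimates of appendix \ref{conv} then give locally uniform convergence away from the poles. Hence
\begin{equation}\label{ident}
\Res_{z=\lambda}e^{zt}\hat C(z)=\sum_{s+k=-\lambda}K_{s,k}(t).
\end{equation}
So (\ref{main}) is a resummation of the finite-rank residues of the resolvent constructed in \cite{BW}.

\subsection{The threshold time}

Suppose that $Y_1,Y_2>1$ and $0<t<T$. We construct $f$ and $h$ of weight zero for which the resonance series diverges at time $t$.

Choose $i,j$ with $\beta_{ij}=\beta$. Choose $\epsilon>0$ with $t<T-2\epsilon$ and $e^\epsilon<\min(Y_1,Y_2)$. Let $f=\psi_1(y)$ in the $i$th cusp and $h=\psi_2(y)$ in the $j$th, where $\psi_a\ge0$ is non-zero and supported in $(e^{-\epsilon}Y_a,Y_a)$. With $\hat\psi(s)=\int\psi(y)y^{s-2}dy$, the constant terms of $E_0$ give
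\begin{align*}
D(s)={}&\hat\psi_1(s)\hat\psi_2(s)(\Phi^{-1})_{ij}(s)+\hat\psi_1(1-s)\hat\psi_2(1-s)\Phi_{ij}(s)\\
&+\delta_{ij}\big(\hat\psi_1(s)\hat\psi_2(1-s)+\hat\psi_1(1-s)\hat\psi_2(s)\big).
\end{align*}
As $s\to+\infty$ we have $\hat\psi_a(s)\to\infty$ and $\hat\psi_a(1-s)\to0$, while $\Phi$ is bounded. By (\ref{entry}) and $\beta\ge0$, the first term dominates. So for large real $s$ the function $D(s)$ has constant sign, and $|D(s)|\ge c_0s^{1/2}e^{(T-2\epsilon)s}$ with $c_0>0$.

At a large point $s\in\hf+\mathbb Z$ the only pole in (\ref{K}) is that of $\tan\pi s$, so
\[
K_{s,k}(t)=\frac{\Gamma(s)}{\pi^{3/2}\Gamma(s+\hf)}\,D(s)\,w_k(s)\,e^{-(s+k)t}.
\]
For $m=n=0$ and $s>0$ we have $w_k(s)\ge0$ and $w_0=1$.

Now consider (\ref{ident}) at $\lambda=-N-\hf$. The terms with $s$ above a fixed bound all have the same sign, and the one with $k=0$ grows at least like $e^{(T-2\epsilon-t)N}$. The other terms are bounded in number and tend to zero as $N\to\infty$, by (\ref{E1}) below. The contribution of the single resonance $-N-\hf$ therefore tends to infinity. Thus $T$ cannot be lowered in case (a), and no time works for all compact supports.

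For one cusp, $\beta=2\log c_1$, where $c_1$ is the least $c$ occurring in (ii). Then $T$ is the length of the shortest geodesic which descends vertically from height $Y_1$ and returns vertically to height $Y_2$.

\subsection{Relation to the Laplacian}

The same contour expands the shifted wave group. Take $m=n=0$, so that $D(s)=D(1-s)$. By (iv), the continuous part of $\bra h\cos t\sqrt{\Delta-1/4}\ket f$ is
\[
\frac1{4\pi i}\int_{\sigma=1/2}e^{-(s-1/2)t}D(s)\,ds .
\]
Move the contour to $\sigma=\sigma_N$, as in appendix \ref{conv}. Writing $F$ as the transform of $\Delta f$ divided by $s(1-s)$ absorbs the factor $|s|^{1/2}$ in (\ref{far}). By (\ref{hardy}) the remaining integral is $O(e^{t/2}e^{-(t-T)\sigma_N})$. Hence for $t>T$
\begin{equation}\label{wave}
\begin{split}
\bra h\cos t\sqrt{\Delta-\tfrac14}\ket f={}&\sum_\chi\cos\Big(t\sqrt{\mu_\chi-\tfrac14}\Big)\bracket h\chi\bracket\chi f\\
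&-\frac12\sum_\cl\ \sum_{s\in\cl,\ \sigma>1/2}\ \Res_{s'=s}e^{-(s'-1/2)t}D(s').
\end{split}
\end{equation}
Here $\chi$ runs through an orthonormal basis of the $L_2$ eigenfunctions of $\Delta$, with eigenvalues $\mu_\chi$. This extends the expansion of \cite{CZ} from the modular surface to every surface of finite area, in exact form.

\subsection{The modular surface}

For $\Gamma=PSL(2,\mathbb Z)$ we have $\Phi(s)=\Lambda(2s-1)/\Lambda(2s)$, where $\Lambda(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. So $\beta=0$ and $T=\log(Y_1Y_2)$. The zeros of $\Phi$ in $\sigma>\hf$ are the points $s=(1+\rho)/2$, with $\rho$ a non-trivial zero of $\zeta$. For $m=n=0$, a simple zero contributes, after summation over $k$,
\[
-\frac{\Lambda(1+\rho)}{2\Lambda'(\rho)}\,c(s)F(s)H(s)\,e^{-st}\,{}_2F_1\big(\hf,s;s+\hf;e^{-2t}\big).
\]
Thus (\ref{main}) is an explicit formula for the correlation function in terms of cusp forms, zeta zeros and the points $\hf,1,\frac32,\dots$. It needs neither the Riemann hypothesis nor simplicity of the zeros.

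\section{Conclusions}

\subsection{Summary of results}

On every non-compact hyperbolic surface of finite area, the correlation function of the geodesic flow equals the discrete series of decaying modes (\ref{main}). For compactly supported test functions with finitely many harmonics this holds for $t>\log(Y_1Y_2)+\beta$, and this time is optimal whenever $Y_1,Y_2>1$. For test functions analytic in the angle it holds after the further delay $\tau(\alpha)$. For all smooth compactly supported test functions the series is asymptotic to every order (\ref{asym}). Waves have the exact expansion (\ref{wave}).

\subsection{Open questions}

Only the scattering poles are summed in clusters, and we do not know when this can be avoided. On the modular surface that would seem to require lower bounds for $|\zeta'(\rho)|$. The delay $\tau(\alpha)$ has not been optimized. Higher dimensions, infinite area and variable curvature are not treated here.

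\appendix

\section{Coefficients for the eigenfunctionals}\label{coeffs}

\subsection{The expansions}

With $x=-\cot(\theta/2)$, matrix multiplication gives
\begin{equation}\label{line}
e^s_m(k_\theta a_t)=(-1)^m(1+x^2)^s\,e^{-st}u^s_m(e^{-t}x).
\end{equation}
Taking the $n$th Fourier coefficient in $\theta$,
\begin{equation}\label{int}
B^s_{mn}(t)=\frac{(-1)^{m+n}}\pi\,e^{-st}\int_{\mathbb R}u^s_m(e^{-t}x)\,u^{1-s}_{-n}(x)\,dx .
\end{equation}
The equation $\Omega=s(1-s)$ becomes
\[
B''+\coth t\,B'-\frac{m^2+n^2-2mn\cosh t}{\sinh^2t}\,B=s(s-1)B .
\]
In the variable $e^{-t}$ this has a regular singular point at $0$, with exponents $s$ and $1-s$, and no other singularity in the unit disc. For $2s\notin\mathbb Z$, therefore, $B^s_{mn}$ is the sum of two series in $e^{-(s+k)t}$ and $e^{-(1-s+k)t}$. They converge for $t>0$, and their coefficients are meromorphic in $s$.

To find the first series, fix $J$ and take $2\sigma<-J$. The Taylor remainder of order $J$ of $u^s_m(e^{-t}x)$ is $O(e^{-Jt}(1+|x|)^{-2\sigma})$, and $|u^{1-s}_{-n}(x)|=(1+x^2)^{\sigma-1}$. So for $k<J$ the coefficient of $e^{-(s+k)t}$ is $(-1)^{m+n}p_k(m,s)I_k$, where
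\[
I_k=\frac1\pi\int_{\mathbb R}x^ku^{1-s}_{-n}(x)\,dx .
\]
We have $(1+x^2)(u^s_n)'=(2in-2sx)u^s_n$. Comparing Taylor coefficients in this identity, and integrating the same identity for $u^{1-s}_{-n}$ against $x^k$, we get
\begin{align*}
(k+1)p_{k+1}(n,s)&=2in\,p_k(n,s)-(k-1+2s)p_{k-1}(n,s),\\
(k+2s)I_{k+1}&=2in\,I_k-kI_{k-1}.
\end{align*}
Hence $I_k=I_0\,k!\,p_k(n,s)/(2s)_k$. Cauchy's beta integral gives
\[
I_0=\frac{4^s\Gamma(1-2s)}{\Gamma(1-s+n)\Gamma(1-s-n)}=(-1)^n\frac{c(s)}{\gamma_n(s)} .
\]
Continuation in $s$ yields the first term of (\ref{B}). The second follows from the intertwining relation $\gamma_n(s)B^s_{mn}=\gamma_m(s)B^{1-s}_{mn}$.

Now let $s=l$ and $m,n\ge l$. The integrand of (\ref{int}) is rational and $O(x^{-2})$, and its only pole in the upper half-plane is $x=i$. For $t>0$ the Taylor series of $u^l_m(e^{-t}x)$ converges near that point. The calculation above applies with $I_k=2i\Res_{x=i}x^ku^{1-l}_{-n}$. These numbers obey the same recursion, with $I_0=(-1)^{n-l}4^l\nu_n$. This gives (\ref{Bl}), and $x\mapsto-x$ gives the case $m,n\le-l$.

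\subsection{The bounds}

For integers $k\ge0$ we have $[m]_k=\binom{|m|+k}k=[k]_{|m|}$. We also use
\begin{equation}\label{elem}
[m]_{ax}\le[m]_x^a\ \ (a\ge1),\qquad[m]_x\le(1+x)^{|m|},\qquad[m]_x\le\frac{e^{\epsilon|m|}}{(1-e^{-\epsilon})^{x+1}}\ \ (\epsilon>0).
\end{equation}
The first is Bernoulli's inequality, and it implies $L_k\le L^k$. The last follows from $\sum_{m\ge0}[m]_xz^m=(1-z)^{-x-1}$.

Let $a_i$ be the Taylor coefficients of $((1+ix)/(1-ix))^m$. They are majorized by those of $(1-x)^{-2|m|}$, so
\[
\sum_{i\le k}|a_i|\le\binom{2|m|+k}k\le[m]_k^2,\qquad
|p_k(m,s)|\le\sum_{2j\le k}\frac{|(s)_j|}{j!}\,|a_{k-2j}| .
\]
If $\sigma\ge\hf$, then $|k!/(2s)_k|$ is non-increasing in $k$. So for $2j\le k$
\[
\Big|\frac{k!}{(2s)_k}\Big|\,\frac{|(s)_j|^2}{j!^2}\le\Big|\frac{(2j)!}{(2s)_{2j}}\Big|\,\frac{|(s)_j|^2}{j!^2}=\frac{(\hf)_j}{j!}\,\Big|\frac{(s)_j}{(s+\hf)_j}\Big|\le1 .
\]
Therefore $|k!/(2s)_k|^{1/2}|p_k(m,s)|\le[m]_k^2$, which proves (\ref{w1}). If $\sigma>0$ and $|s|\le1$, then $|(s)_j|\le j!$ and $|k!/(2s)_k|\le1+k/\sigma$. This proves (\ref{w2}).

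Since $|s+i-1|\le|s-i|+2\sigma-1$ for real $i$ and $\sigma\ge\hf$,
\[
|\gamma_m(s)|^{-1}\le\prod_{i=1}^{|m|}\Big(1+\frac{2\sigma-1}{|s-i|}\Big).
\]
The $j$th smallest of the numbers $|s-i|$ is at least $\max(\epsilon,(j-1)/2)\ge\epsilon j$. This proves (\ref{gam}).

Finally, for $|m|\ge l$ we have $2^l\le[m]_l$ and $\nu_m\le[m]_{2l}\le[m]_l^2$. So the coefficient of $W^l$ in (\ref{disc}) satisfies
\begin{equation}\label{ds}
4^l\sqrt{\nu_m\nu_n}\le L_l^2 .
\end{equation}

\section{Bounds for the Eisenstein series and the scattering matrix}\label{bounds}

In this appendix $\delta=\sigma-\hf$.

\subsection{Proof of (\ref{hardy})}

We may assume $f\ne0$. The function $\tilde F$ is holomorphic near the closed half-plane $\delta\ge0$. By Parseval's identity, its $L_2$ norm on the boundary is at most $A=\sqrt{4\pi}\|f\|$.

We first obtain a crude bound inside. Integrate by parts using $(s)_{|m|}E_{-m}=\eta_\mp^{|m|}E_0$, and apply (iii). This gives $|\tilde F|\le C_f\delta^{-1/2}$ for $0<\delta\le\frac32$. For $\sigma\ge2$ the defining series gives $|E_{j,-m}(g,s)|\le Y_1^{\sigma-2}E_{j,0}(g,2)$ on $M_{Y_1}$, so $\tilde F$ is bounded there.

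Take $\psi\in C_c(\mathbb R;\mathbb C^\kappa)$ of unit $L_2$ norm, and put $\phi(s)=\int\psi(u)^\top\tilde F(s+iu)\,du$. Then $|\phi|\le A$ on the boundary. Hence $\log^+(|\phi|/A)$, extended by zero to $\delta<0$, is subharmonic in the plane. It is at most $C_{f,\psi}+\log^+(1/|\delta|)$, so its averages over unit discs are uniformly bounded. It is therefore bounded above, hence constant, hence zero. As $\psi$ is arbitrary, this proves the first inequality.

By the Paley--Wiener theorem, $\tilde F(\hf+z)=\int_0^\infty e^{-zu}\varphi(u)\,du$ with $\|\varphi\|_2^2\le2\|f\|^2$. The Laplace transform has norm $\sqrt\pi$ on $L_2(0,\infty)$. Applied to $e^{-ivu}\varphi(u)$, this gives the second inequality, which is that of Fej\'er and Riesz \cite{Duren}. Cauchy--Schwarz gives the third.

\subsection{Proof of (\ref{rays})}

Let the leading term of $d(s)$ be a multiple of $\lambda_1^{-2s}$, and put
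\[
\Theta(s)=b(s)^\kappa\lambda_1^{2s-1}\det\Phi(s).
\]
By (i)--(iii), $\Theta$ is holomorphic and bounded for $\delta\ge0$, has modulus one on the boundary, and satisfies
\begin{equation}\label{low}
|\Theta(s)|\ge C^{-1}|s|^{-\kappa/2},\qquad\sigma\ge\sigma_* .
\end{equation}
So $\Theta$ is an inner function which continues across the boundary. Its singular factor can only be $e^{-a(s-1/2)}$, and (\ref{low}) forces $a=0$. Thus $\Theta$ is a Blaschke product. Write its zeros, with multiplicity, as $\hf+u_\nu+iv_\nu$, where $0<u_\nu<\sigma_*-\hf$. Then
\[
-\log|\Theta(s)|=\sum_\nu P(\delta,u_\nu,v-v_\nu),\qquad
P(\delta,u,x)=\frac12\log\Big(1+\frac{4\delta u}{(\delta-u)^2+x^2}\Big).
\]
At $\delta=\sigma_*$ we have $\delta-u_\nu\ge\hf$, so $P\ge C^{-1}u/(1+x^2)$. With (\ref{low}) this gives the estimate of Selberg type \cite{Selberg}
\begin{equation}\label{selberg}
\sum_\nu\frac{u_\nu}{1+(v-v_\nu)^2}\le C\log(2+|v|).
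\end{equation}

Let $V=1+j\ell$, $v\in I=[V,V+\ell/2]$ and $0<\delta\le\sigma_*$. For the zeros with $|v_\nu-V|>2$ we use $P\le2\delta u/x^2$. By (\ref{selberg}) they contribute at most $C\log(2+V)$.

The remaining zeros define a measure $\mu$, with mass $u_\nu$ at $v_\nu$. Its total mass satisfies $\|\mu\|\le C\log(2+V)$, again by (\ref{selberg}). For these zeros we use
\begin{equation}\label{split}
P(\delta,u,x)\le\frac{20\,\delta u}{\delta^2+x^2}+\frac12\log\Big(1+\frac{6u^2}{x^2}\Big).
\end{equation}
To check this, put $R=(\delta-u)^2+x^2$. If $R\ge u^2/4$, then $\delta^2+x^2\le2R+2u^2\le10R$, and the first term suffices. Otherwise $\delta\le3u/2$, and the second term suffices.

Summed over the zeros, the first term of (\ref{split}) is $20\pi$ times the Poisson integral of $\mu$. For every $\delta$ it is therefore at most $20\pi\mu^*(v)$, where $\mu^*$ is the Hardy--Littlewood maximal function. The second term sums to a function $J(v)$ which is independent of $\delta$, with $\int_{\mathbb R}J\,dv=\pi\sqrt6\,\|\mu\|$.

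By the weak-type maximal inequality and Chebyshev's inequality, the set where $20\pi\mu^*+J>X$ has measure at most $C_0\|\mu\|/X$, with $C_0$ absolute. For $X=1+4C_0\|\mu\|/\ell$ this set cannot cover $I$. Choose $\omega_j\in I$ outside it. Then
\[
-\log|\Theta(\sigma+i\omega_j)|\le C\log(2+\omega_j),\qquad\hf\le\sigma\le\sigma_* ,
\]
with $C$ depending only on $\Gamma$ and $\ell$. Now $\|\Phi^{-1}\|\le\|\Phi\|^{\kappa-1}/|\det\Phi|$ and (iii) give (\ref{rays}) at $+\omega_j$. Complex conjugation gives it at $-\omega_j$.

\section{Convergence of the spectral decompositions}\label{conv}

\subsection{Estimates for fixed weights}

Let $f$ and $h$ have weights $m$ and $n$, and put $Q_k(t)=(1+k)L_k^2e^{-kt}$. We prove three estimates. For integers $N\ge N_0$ and $t\ge0$,
\begin{equation}\label{E1}
\sum_{\cl\in\mathcal C_N}|K_{\cl,k}(t)|\le C_NL^{C_N}Q_k(t)\,\|f\|_*\|h\| .
\end{equation}
For $s\in\hf\mathbb Z$ with $s>\sigma_*$, and $t\ge T$,
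\begin{equation}\label{E2}
|K_{s,k}(t)|\le CL_s^8\,Q_k(t)\,e^{-(t-T)(s-1/4)}\|f\|\|h\| .
\end{equation}
For $t>0$, the remainder $R_N(t)=C(t)-\sum_{k\ge0}\sum_{\cl\in\mathcal C_N}K_{\cl,k}(t)$ satisfies
\begin{equation}\label{E3}
|R_N(t)|\le C\Big(L_N^8e^{-(t-T)\sigma_N}+\sum_{l>N}L_l^2e^{-lt}\Big)\sum_{k\ge0}Q_k(t)\,\|f\|\|h\| .
\end{equation}

\emph{The discrete part.} By Cauchy--Schwarz, the sum of $|\bracket hn\bracket mf|$ over the irreducible summands is at most $\|f\|\|h\|$. So it suffices to bound the remaining factor of (\ref{disc}) uniformly.

For the principal series with $s\ne\hf$ we have $|\gamma_m|=1$, and $c(s)$ is bounded because the eigenvalues do not accumulate. Then (\ref{w1}) applies. There are finitely many complementary series. For each of them $\gamma_m(s)^{\pm1}$ grows polynomially in $m$, and (\ref{w2}) applies.

For $s=\hf$, apply the maximum principle on the circle $|s-\hf|=\frac14$ to the sum of the two $k$th terms of (\ref{B}), using (\ref{w2}) and (\ref{gam}). By (\ref{ds}), the discrete series contribute at most $L_l^2Q_k(t)e^{-lt}\|f\|\|h\|$ to $K_{l,k}$. Since $T\ge0$, these bounds account for the discrete part in all three estimates.

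\emph{The windows.} The sum of (\ref{K}) over a window is an integral around the rectangle $\hf\le\sigma\le\sigma_*$, $\omega_j\le\pm v\le\omega_{j+1}$. On its boundary $c$ and $b^{-1}$ are bounded, and $|\gamma_m\gamma_n|^{-1}\le L^C$ by (\ref{gam}). Also $\|\Phi^{-1}\|\le C\omega_j^q$ there, by unitarity, (\ref{far}) and (\ref{rays}).

The function $F$ is the transform of $\Omega^pf$ divided by $(s(1-s))^p$. The first two inequalities of (\ref{hardy}), with Cauchy--Schwarz, therefore give
\[
\oint|F||H|\,|ds|\le C\omega_j^{-2p}\|f\|_*\|h\| .
\]
By (\ref{D}) and (\ref{w1}), the window contributes at most $C\omega_j^{-2}L^CQ_k(t)\|f\|_*\|h\|$. This is summable in $j$.

\emph{The other poles in $\sigma<\sigma_N$.} There are finitely many. Around those with $\sigma>\hf$ we take small circles, independent of $m$ and $n$, and use (\ref{gam}) and the third inequality of (\ref{hardy}). The same argument bounds each individual $K_{s,k}$ inside a window, with constants depending on $s$.

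At $s=\hf$ the pole is simple, and we need only $F(\hf)$ and $H(\hf)$. On a small fixed disc about $\hf$,
\[
|F(s)|\le C(1+|m|)\,|\sigma-\hf|^{-1/2}\|f\| .
\]
On the right half of the disc this is (\ref{hardy}). On the left half it follows from $F(1-s)=\gamma_m(s)^{-1}\Phi(s)^{-1}F(s)$ and (\ref{gam}). Averaging over the disc gives $|F(\hf)|\le C(1+|m|)\|f\|$, and likewise for $H$. This completes the proof of (\ref{E1}).

\emph{The far region.} Suppose that $\sigma\ge\sigma_*$ and $\operatorname{dist}(s,\hf\mathbb Z)\ge\frac14$. Then $|c(s)|\le C|s|^{-1/2}$. By (\ref{far}), (\ref{gam}) and (\ref{T}),
\begin{equation}\label{cD}
|c(s)D(s)|\le CL_{\sigma-1/2}^8\,e^{T\sigma}|\tilde F(s)||\tilde H(s)| .
\end{equation}
Integrating over circles of radius $\frac14$ and using (\ref{hardy}) proves (\ref{E2}).

To prove (\ref{E3}), apply the residue theorem to (\ref{pv}) in the rectangle $\hf\le\sigma\le\sigma_N$, $|v|\le\omega_j$. The principal value produces half of the residue at $\hf$. For $t>0$ the series $W^s(t)$ converges uniformly there, by (\ref{w1}) and (\ref{elem}), so the residues can be taken term by term. As for the windows, the horizontal sides are $O(\omega_j^{-2})$ and vanish as $j\to\infty$.

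What remains is the integral over $\sigma=\sigma_N$, together with the discrete series with $l>N$. The integral is bounded by (\ref{cD}), (\ref{w1}) and the first inequality of (\ref{hardy}). This gives (\ref{E3}).

\subsection{Summation over the weights}

\emph{Case (a).} For fixed $m$ and $n$, the number $L_x$ grows polynomially in $x$ by (\ref{elem}). If $t>T$, then (\ref{E1}) with $N=N_0$ and (\ref{E2}) give absolute convergence. By (\ref{E3}), $R_N(t)\to0$ as $N\to\infty$. This proves (\ref{main}) for each pair of weights, and hence for finite sums.

\emph{Case (b).} Use the last inequality of (\ref{elem}) with $\epsilon=\alpha/11$. For any fixed $A$ it gives
\[
L^AL_s^8L_k^2\le C_{A,\alpha}\,e^{\alpha(|m|+|n|)}e^{\tau(\alpha)(s+k)} .
\]
For $t>T+\tau(\alpha)$, the bounds (\ref{E1}) and (\ref{E2}) for the pairs $(f_m,h_n)$ are therefore summable over $m,n,s$ and $k$ together. So the identities of case (a) can be added, which proves (\ref{main}).

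\emph{Smooth test functions.} We show that for fixed weights the left side of (\ref{asym}) is at most
\begin{equation}\label{last}
C_NL^{C_N}e^{-Nt}\|f\|_*\|h\| .
\end{equation}
Suppose first that $e^t\ge2L^2$. Since $L_k\le L^k$, we have $\sum_kQ_k(t)\le C$. The sums $\sum_{k\ge N}Q_k(t)$ and $\sum_{l>N}L_l^2e^{-lt}$ are both at most $C_NL^{2N}e^{-Nt}$. So (\ref{last}) follows from (\ref{E1}) and (\ref{E3}).

Suppose instead that $e^t<2L^2$. Then $1\le(2L^2)^Ne^{-Nt}$, and (\ref{last}) follows from (\ref{E1}) and $|C(t)|\le\|f\|\|h\|$.

For smooth $f$ and $h$, the norms $\|f_m\|_*$ and $\|h_n\|$ decrease faster than any power of the weights. Hence (\ref{E1}) and (\ref{last}) can be summed over $m$ and $n$. This shows that the terms $K_{\cl,k}$ are well defined, and proves (\ref{asym}).

\begin{thebibliography}{99}

\bibitem{Pollicott} M.~Pollicott. On the rate of mixing of Axiom A flows. \emph{Invent. Math.}, 81:413--426, 1985.

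\bibitem{Ruelle} D.~Ruelle. Resonances of chaotic dynamical systems. \emph{Phys. Rev. Lett.}, 56:405--407, 1986.

\bibitem{RM} S.~Roberts and B.~Muzykantskii. Spectral decompositions for evolution operators of mixing dynamical systems. arXiv:cond-mat/0012330, 2000.

\bibitem{FF} L.~Flaminio and G.~Forni. Invariant distributions and time averages for horocycle flows. \emph{Duke Math. J.}, 119:465--526, 2003.

\bibitem{DFG} S.~Dyatlov, F.~Faure and C.~Guillarmou. Power spectrum of the geodesic flow on hyperbolic manifolds. \emph{Anal. PDE}, 8:923--1000, 2015.

\bibitem{GHW} C.~Guillarmou, J.~Hilgert and T.~Weich. Classical and quantum resonances for hyperbolic surfaces. \emph{Math. Ann.}, 370:1231--1275, 2018.

\bibitem{Faure} F.~Faure. From geodesic flow to wave dynamics on hyperbolic surfaces. arXiv:2605.28243, 2026.

\bibitem{Exp} Expansions of matrix coefficients on a real spherical space. Preprint, arXiv:2612.33138, 2026.

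\bibitem{Ratner} M.~Ratner. The rate of mixing for geodesic and horocycle flows. \emph{Ergodic Theory Dynam. Systems}, 7:267--288, 1987.

\bibitem{BW} Y.~Guedes Bonthonneau and T.~Weich. Ruelle--Pollicott resonances for manifolds with hyperbolic cusps. \emph{J. Eur. Math. Soc.}, 24, 2022. arXiv:1712.07832.

\bibitem{CZ} T.~Christiansen and M.~Zworski. Resonance wave expansions: two hyperbolic examples. \emph{Comm. Math. Phys.}, 212:323--336, 2000.

\bibitem{Sarnak} P.~Sarnak. Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series. \emph{Comm. Pure Appl. Math.}, 34:719--739, 1981.

\bibitem{LP} P.~D. Lax and R.~S. Phillips. \emph{Scattering Theory for Automorphic Functions}. Princeton University Press, 1976.

\bibitem{Titchmarsh} E.~C. Titchmarsh. \emph{The Theory of the Riemann Zeta-Function}, 2nd edition. Oxford University Press, 1986.

\bibitem{Selberg} A.~Selberg. Remarks on the distribution of poles of Eisenstein series. In \emph{Collected Papers}, vol.~II. Springer, 1991.

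\bibitem{Duren} P.~L. Duren. \emph{Theory of $H^p$ Spaces}. Academic Press, 1970.

\bibitem{Bargmann} V.~Bargmann. Irreducible unitary representations of the Lorentz group. \emph{Ann. of Math.}, 48:568--640, 1947.

\bibitem{Iwaniec} H.~Iwaniec. \emph{Spectral Methods of Automorphic Forms}, 2nd edition. American Mathematical Society, 2002.

\bibitem{Borel} A.~Borel. \emph{Automorphic Forms on $SL_2(\mathbb R)$}. Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
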